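\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\NT{\mathcal{NT}}
\newcommand\NTr{\mathcal{T}^r}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title{A Fock module formula for KMS states on Nica-Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compactly aligned product system of essential
C$^*$-correspondences over a quasi-lattice ordered monoid. Afsar, Larsen and
Neshveyev proved that the gauge-invariant KMS$_\beta$-states on its
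Nica-Toeplitz algebra correspond bijectively to the tracial states on the
coefficient algebra that satisfy a system of inequalities. We give a short proof
of this theorem in full generality. The state associated with a trace is the
limit of explicit finite double sums defined on the Fock module. Summing in one
order shows that they are positive, and summing in the other computes their
values. The construction uses neither the core subalgebra nor compact alignment.
\end{abstract}

\maketitle

\section*{Introduction}

The equilibrium states of a C$^*$-dynamical system at inverse temperature $\beta$
are the states satisfying the KMS$_\beta$ condition. When the algebra is
generated by creation operators, this condition recovers much of a state from
its restriction to the coefficient algebra $A$, and the problem is to decide
which restrictions occur. For the Toeplitz algebra of one essential
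C$^*$-correspondence $Y$, with the gauge dynamics, the answer was found by
Laca--Neshveyev~\cite{LN}. The restrictions are the tracial states $\tau$ that
dominate $e^{-\beta}\Tr^Y_\tau|_A$, where $\Tr^Y_\tau$ is the induced trace.

For product systems $X=(X_p)_{p\in P}$ over quasi-lattice ordered monoids,
particular classes were treated in~\cite{HLS,aHLRS,AaHR,BLRS}, among other
papers. The general case was settled by
Afsar--Larsen--Neshveyev~\cite[Theorem~5.1]{ALN}. They showed that, for the
dynamics defined by a homomorphism $N\colon P\to(0,+\infty)$, the gauge-invariant
KMS$_\beta$-states on the Nica-Toeplitz algebra $\NT(X)$ are parametrized by the
tracial states $\tau$ on $A$ such that
\begin{equation}\label{eq:intro}
\sum_{K\subset J}(-1)^{|K|}N(q_K)^{-\beta}\Tr^{X_{q_K}}_\tau\big|_A\ge0\tag{$*$}
\end{equation}
for all finite $J\subset P\setminus\{e\}$. Here $q_K$ is the least upper bound of
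$K$. The theorem was extended to right LCM monoids by
Gazdag--Laca--Larsen~\cite{GLL}.

The hard part is to construct a state from a trace. In~\cite{ALN} a functional is
prescribed on a dense subalgebra of the core of $\NT(X)$, and one then has to
prove that it is positive and bounded. This is done through a theory of
quasi-lattice graded C$^*$-algebras. Its ingredients are a direct sum
decomposition of the dense subalgebra, closedness of the partial sums over finite
$\vee$-closed sets, extension of functionals from ideals, and M\"obius inversion
on finite quasi-lattices. A conditional expectation then carries the state to
$\NT(X)$.

We replace all of these steps by one formula. For an operator $x$ on the Fock
module $\bigoplus_pX_p$, with diagonal blocks $x_p$, and any finite set
$J\subset P$, put
$$
\Phi_J(x)=\sum_{K\subset M\subset J}(-1)^{|M\setminus K|}N(q_M)^{-\beta}
\Tr^{X_{q_M}}_\tau(x_{q_K}\otimes1).
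$$
This is a bounded functional defined on all adjointable operators. The sum over
$M$ is positive by~\eqref{eq:intro}. On the elements spanning $\NT(X)$, the sum
over $K$ collapses by the identity $(1-1)^n=0$ and leaves the value required by
the KMS condition. The KMS-state is the limit of the $\Phi_J$.

Several ideas are borrowed. Approximation by states on the Fock module goes back
to~\cite{LN} and is used in~\cite[Section~3]{ALN} for $P=\Z^n_+$, but there the
approximants are Gibbs states of a perturbed dynamics. We do not perturb the
dynamics, and our approximants need not be KMS-states. The sums over $M$ play the
role of the positive functionals $\eta_p$ in~\cite[Section~4]{ALN}. Organizing
inclusion-exclusion by subsets of an arbitrary finite set is familiar from
dilation theorems of Brehmer type, in particular from the work of
Li~\cite[Section~3]{Li}. The necessity of~\eqref{eq:intro} and the final check of
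the KMS condition are short already in~\cite{ALN}. We prove them along the same
lines, and no result of that paper is assumed.

\smallskip

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
states the standard facts we use. In Section~\ref{sec:necessity} we
derive~\eqref{eq:intro} from the KMS condition. The functionals $\Phi_J$ are
studied in Section~\ref{sec:Fock}, and the classification,
Theorem~\ref{thm:main}, is deduced in Section~\ref{sec:main}.

Section~\ref{sec:complements} is not needed for that theorem. There we observe
that the construction works without compact alignment, and we give a direct proof
of the other principal conclusion of~\cite{ALN}, that a KMS-state with finite
partition function is of Gibbs type.

\bigskip

\section{Preliminaries}\label{sec:prelim}

\subsection{Product systems and their algebras}

Throughout, $(G,P)$ is a quasi-lattice ordered group~\cite{Nica}. Thus $P$ is a
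submonoid of $G$ with $P\cap P^{-1}=\{e\}$, and in the order $g\le h\Leftrightarrow
g^{-1}h\in P$ any two elements with a common upper bound have a least one,
$g\vee h$. We adjoin a largest element $\infty$, fixed by left translations, so
that joins always exist. For a finite set $K\subset P$ we write
$q_K=\bigvee_{q\in K}q$, with $q_\emptyset=e$. Left translations preserve the
order, hence also joins.

A \emph{product system} over $P$ is a family $X=(X_p)_{p\in P}$ of essential
C$^*$-correspondences over a C$^*$-algebra $A=X_e$, with an associative
multiplication that induces isomorphisms $X_p\otimes_AX_q\cong X_{pq}$ and is
given by the module actions when $p$ or $q$ is $e$. For $p\le r$, an operator
$T\in\LL(X_p)$ therefore defines $T\otimes1\in\LL(X_r)$. The system is
\emph{compactly aligned} if $(T\otimes1)(T'\otimes1)\in\K(X_{p\vee q})$ whenever
$T\in\K(X_p)$, $T'\in\K(X_q)$ and $p\vee q<\infty$.

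In that case the \emph{Nica-Toeplitz algebra} $\NT(X)$ is the universal
C$^*$-algebra generated by elements $S_\xi$, linear in $\xi\in X_p$ for each $p$,
subject to the following relations. First, $S_\xi S_\eta=S_{\xi\eta}$ for all
$\xi,\eta$, and $S_\xi^*S_\eta=S_{\langle\xi,\eta\rangle}$ for $\xi,\eta$ in the
same fibre. Second, the resulting homomorphisms $j_p\colon\K(X_p)\to\NT(X)$,
$j_p(\theta_{\xi,\eta})=S_\xi S_\eta^*$, satisfy
\begin{equation}\label{eq:Nica}
j_p(T)j_q(T')=j_{p\vee q}\big((T\otimes1)(T'\otimes1)\big),
\end{equation}
where the right side is $0$ if $p\vee q=\infty$. We identify $a\in A$ with $S_a$.

We use two basic facts from~\cite[Section~5]{F}. The \emph{monomials}
$S_\xi S_\eta^*$, with $\xi\in X_p$, $\eta\in X_q$ and $p,q\in P$, span a dense
subspace of $\NT(X)$. And the creation operators $\ell_\xi\zeta=\xi\zeta$ on the
Fock module $\F(X)=\bigoplus_{p\in P}X_p$ satisfy the above relations, so there
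is a $*$-homomorphism
$$
\Lambda\colon\NT(X)\to\LL(\F(X)),\qquad\Lambda(S_\xi)=\ell_\xi.
$$

For $x\in\LL(\F(X))$ we denote by $x_p\in\LL(X_p)$ the compression of $x$ to
$X_p$. We say that $x$ has \emph{degree} $g\in G$ if $xX_s\subset X_{gs}$ for all
$s\in P$, where $X_h=0$ for $h\notin P$. If $\xi\in X_p$, then $\ell_\xi$ has
degree $p$ and $\ell_\xi^*$ has degree $p^{-1}$. An operator of degree $g\ne e$
has $x_s=0$ for all $s$.

\subsection{KMS-states}

Fix a homomorphism $N\colon P\to(0,+\infty)$ and $\beta\in\R$. Let $\sigma$ be
the dynamics on $\NT(X)$ given by $\sigma_t(S_\xi)=N(p)^{it}S_\xi$ for
$\xi\in X_p$. A state $\phi$ is a \emph{$\sigma$-KMS$_\beta$-state} if
$\phi(ab)=\phi(b\sigma_{i\beta}(a))$ for all $b$ and all analytic $a$. It is
enough to check this for $a$ in a dense $\sigma$-invariant $*$-algebra of
analytic elements~\cite[Section~5.3.1]{BR}. The KMS condition is therefore
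equivalent to
\begin{equation}\label{eq:KMS}
\phi(S_\xi b)=N(p)^{-\beta}\phi(bS_\xi)\ \ \text{for all}\ \ p\in P,\ \xi\in X_p,\
b\in\NT(X).
\end{equation}
Indeed, taking adjoints in~\eqref{eq:KMS} gives the required identity for
$a=S_\xi^*$, and the elements $a$ that satisfy it for all $b$ form an algebra.

A state $\phi$ is \emph{gauge-invariant} if
$(\phi\otimes\id)\circ\delta=\phi(\cdot)1$, where $\delta$ is the coaction of $G$
sending $S_\xi$ to $S_\xi\otimes p\in\NT(X)\otimes C^*(G)$ for $\xi\in X_p$.
Evaluated on monomials, this says precisely that
\begin{equation}\label{eq:gauge}
\phi(S_\xi S_\eta^*)=0\ \ \text{for}\ \ \xi\in X_p,\ \eta\in X_q,\ p\ne q.
\end{equation}

\subsection{Induced traces}

Let $\rho$ be a bounded positive trace on $A$ and $Y$ a right Hilbert $A$-module.
Choose an approximate unit of $\K(Y)$ of the form
$u_k=\sum_{\lambda\in I_k}\theta_{\lambda,\lambda}\le1$, with $I_k\subset Y$
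finite. By~\cite[Theorem~1.1]{LN}, the limit
\begin{equation}\label{eq:Tr}
\Tr^Y_\rho(T)=\lim_k\sum_{\lambda\in I_k}\rho(\langle\lambda,T\lambda\rangle),
\qquad T\in\LL(Y)_+,
\end{equation}
exists in $[0,+\infty]$ and does not depend on the approximate unit. It defines a
strictly lower semicontinuous trace with
$\Tr^Y_\rho(\theta_{\xi,\eta})=\rho(\langle\eta,\xi\rangle)$.
By~\cite[Proposition~1.2]{LN}, if $Z$ is a C$^*$-correspondence over $A$ with
$\Tr^Z_\rho(1)<\infty$ and $\rho'=\Tr^Z_\rho|_A$, then
$\Tr^{Y\otimes_AZ}_\rho(T\otimes1)=\Tr^Y_{\rho'}(T)$.

We abbreviate $\Tr^{X_p}_\rho$ to $\Tr^p_\rho$. When a tracial state $\tau$ on
$A$ is given, we put
$$
t_p=N(p)^{-\beta}\Tr^p_\tau,\qquad\tau_p=t_p|_A,
$$
where $A$ acts on $X_p$ on the left. Note that $\tau_e=\tau$. All terms indexed
by $\infty$ are understood to be zero. In this notation, the second result just
quoted reads
\begin{equation}\label{eq:stages}
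t_{pr}(T\otimes1)=N(p)^{-\beta}\Tr^p_{\tau_r}(T)\ \ \text{for}\ \
T\in\LL(X_p)_+,\ \ \text{provided}\ \ t_r(1)<\infty.
\end{equation}

\bigskip

\section{From KMS-states to traces}\label{sec:necessity}

We begin with the easy direction, which is~\cite[Theorem~2.1]{ALN}.

\begin{proposition}\label{prop:necessity}
Let $X$ be compactly aligned and let $\phi$ be a $\sigma$-KMS$_\beta$-state on
$\NT(X)$. Then $\tau=\phi|_A$ is a tracial state, and
\begin{equation}\label{eq:ineq}
\sum_{K\subset J}(-1)^{|K|}\tau_{q_K}(a)\ge0\ \ \text{for all finite}\ \
J\subset P\setminus\{e\}\ \ \text{and}\ \ a\in A_+.
\end{equation}
\end{proposition}

The case $J=\{p\}$ of~\eqref{eq:ineq} says that $\tau_p\le\tau$, so the condition
includes finiteness of all the terms.

\begin{proof}
As the fibres are essential, an approximate unit of $A$ is one for $\NT(X)$.
Hence $\tau$ is a state. By~\eqref{eq:KMS} it is tracial, and
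\begin{equation}\label{eq:diagonal}
\phi(S_\xi S_\eta^*)=N(p)^{-\beta}\tau(\langle\eta,\xi\rangle)\ \ \text{for}\ \
\xi,\eta\in X_p.
\end{equation}

We work in the GNS-representation of $\phi$ on a space $H$ with cyclic vector
$v$, omitting the representation from the notation. Let $f_p$ be the projection
onto the closed span of the spaces $S_\xi H$, $\xi\in X_p$, and put $f_\infty=0$.
Then $f_e=1$, each $f_p$ commutes with $A$, and $f_r\le f_p$ for $r\ge p$. If
$(u_k)_k$ is an approximate unit of $\K(X_p)$ as in~\eqref{eq:Tr}, then
$j_p(u_k)=\sum_{\lambda\in I_k}S_\lambda S_\lambda^*$ converges strongly to
$f_p$. By~\eqref{eq:Nica} the range of $f_pf_q$ therefore lies in $f_{p\vee q}H$,
so
$$
f_pf_q=f_{p\vee q}f_pf_q=f_{p\vee q}.
$$
For $a\in A_+$, equations~\eqref{eq:diagonal} and~\eqref{eq:Tr} give
$(af_pv,v)=\lim_k\sum_{\lambda\in I_k}\phi(S_{a\lambda}S_\lambda^*)=\tau_p(a)$.
The sum in~\eqref{eq:ineq} is thus equal to
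$\big(a\prod_{p\in J}(1-f_p)v,v\big)$, which is nonnegative.
\end{proof}

\bigskip

\section{States on the Fock module}\label{sec:Fock}

In this section $X$ is any product system over $P$, and $\tau$ is a tracial state
on $A$ satisfying~\eqref{eq:ineq}. An approximate unit of $A$ converges strictly
to $1$ in $\LL(X_p)$, so $\tau_p\le\tau$ and lower semicontinuity give
$t_p(1)\le1$. Hence each $t_p$ is a bounded positive functional on $\LL(X_p)$,
and $t_e$ is a state.

Condition~\eqref{eq:ineq} passes at once from sets to families.

\begin{lemma}\label{lem:families}
Let $(r_j)_{j\in I}$ be a finite family in $P\cup\{\infty\}$, and write
$r_L=\bigvee_{j\in L}r_j$, with $r_\emptyset=e$. Then
$\sum_{L\subset I}(-1)^{|L|}\tau_{r_L}\ge0$.
\end{lemma}

\begin{proof}
Pair each set $L\not\ni k$ with $L\cup\{k\}$. If $r_k=e$, this cancels all the
terms. If $r_k=r_j$ for some $j\ne k$, it cancels the terms with $j\in L$, so $j$
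can be removed from $I$. An index $j$ with $r_j=\infty$ can be removed as well.
What remains is an instance of~\eqref{eq:ineq}.
\end{proof}

For $s\in P$ and $T\in\LL(X_s)$, let $\widehat T\in\LL(\F(X))$ act as $T\otimes1$
on $X_p$ for $p\ge s$, and as zero on the other summands. For example,
$\widehat{\theta_{\xi,\eta}}=\ell_\xi\ell_\eta^*$ for $\xi,\eta\in X_s$.

\begin{proposition}\label{prop:Fock}
There is a state $\Phi$ on $\LL(\F(X))$ that vanishes on all operators of degree
different from $e$ and satisfies $\Phi(\widehat T)=t_s(T)$ for all $s\in P$ and
$T\in\LL(X_s)$.
\end{proposition}

\begin{proof}
For a finite set $J\subset P$ containing $e$, define
\begin{equation}\label{eq:Phi}
\Phi_J(x)=\sum_{K\subset M\subset J}(-1)^{|M\setminus K|}\,
t_{q_M}(x_{q_K}\otimes1),\qquad x\in\LL(\F(X)).
\end{equation}
This functional involves only diagonal blocks, so it vanishes on operators of
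degree different from~$e$.

\smallskip

\emph{$\Phi_J$ is positive.} Let $x\ge0$, and fix $K$ with $p=q_K<\infty$. For
$j\in J\setminus K$ put $r_j=p^{-1}(p\vee j)$. Then $q_{K\cup L}=pr_L$ for every
$L\subset J\setminus K$. By~\eqref{eq:stages}, and since~\eqref{eq:Tr} is linear
in the trace, the sum over $M=K\cup L$ equals
$$
\sum_{L\subset J\setminus K}(-1)^{|L|}t_{pr_L}(x_p\otimes1)
=N(p)^{-\beta}\Tr^p_\rho(x_p),\qquad\text{where}\ \
\rho=\sum_{L\subset J\setminus K}(-1)^{|L|}\tau_{r_L}.
$$
This is nonnegative, because $\rho\ge0$ by Lemma~\ref{lem:families}.

\smallskip

\emph{If $s\in J$ and $T\in\LL(X_s)$, then $\Phi_J(\widehat T)=t_s(T)$.} Put
$x=\widehat T$. A set $K$ with $s\notin K$ contributes nothing. Indeed, if
$s\not\le q_K$ then $x_{q_K}=0$, while if $s\le q_K$ then adding $s$ to $M$ does
not change $q_M$, and the terms cancel in pairs. For $s\in K$ we have
$x_{q_K}\otimes1=T\otimes1$. Hence
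$$
\Phi_J(\widehat T)=\sum_{M:\,s\in M\subset J}t_{q_M}(T\otimes1)
\sum_{K:\,s\in K\subset M}(-1)^{|M\setminus K|}=t_s(T),
$$
as the inner sum is zero unless $M=\{s\}$.

\smallskip

Taking $s=e$ and $T=1$ we get $\Phi_J(1)=1$, so $\Phi_J$ is a state. Any weak$^*$
cluster point $\Phi$ of the net $(\Phi_J)_J$, directed by inclusion, has the
required properties.
\end{proof}

\begin{remark}
For $J=\{e,s\}$ with $s\ne e$, formula~\eqref{eq:Phi} reduces to
$$
\Phi_J(x)=\Tr^e_{\tau-\tau_s}(x_e)+t_s(x_s).
$$
So the part $\tau_s$ of $\tau$ is moved to the summand $X_s$, and the rest stays
on the vacuum summand.
\end{remark}

\bigskip

\section{Gauge-invariant KMS-states on Nica-Toeplitz algebras}\label{sec:main}

We are ready to prove the classification theorem of Afsar, Larsen and Neshveyev.

\begin{theorem}[{\cite[Theorem~5.1]{ALN}}]\label{thm:main}
Let $(G,P)$ be a quasi-lattice ordered group and $X$ a compactly aligned product
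system of essential C$^*$-correspondences over $P$, with $X_e=A$. Let $\sigma$ be
the dynamics on $\NT(X)$ defined by a homomorphism $N\colon P\to(0,+\infty)$, and
let $\beta\in\R$. Then restriction to $A$ is a bijection from the set of
gauge-invariant $\sigma$-KMS$_\beta$-states on $\NT(X)$ onto the set of tracial
states $\tau$ on $A$ such that
$$
\tau(a)+\sum_{\emptyset\ne K\subset J}(-1)^{|K|}N(q_K)^{-\beta}
\Tr^{q_K}_\tau(a)\ge0\ \ \text{for all finite}\ \ J\subset P\setminus\{e\}\ \
\text{and}\ \ a\in A_+.
$$
\end{theorem}

\begin{proof}
The displayed condition is~\eqref{eq:ineq}, so restriction takes values in the
stated set by Proposition~\ref{prop:necessity}. It is injective, since
by~\eqref{eq:gauge} and~\eqref{eq:diagonal} a gauge-invariant
$\sigma$-KMS$_\beta$-state $\phi$ with $\phi|_A=\tau$ is given on monomials by
\begin{equation}\label{eq:monomials}
\phi(S_\xi S_\eta^*)=\begin{cases}
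N(p)^{-\beta}\tau(\langle\eta,\xi\rangle),&\text{if}\ \ p=q,\\
0,&\text{if}\ \ p\ne q,\end{cases}\qquad\xi\in X_p,\ \eta\in X_q.
\end{equation}

Now let $\tau$ be a tracial state satisfying~\eqref{eq:ineq}. Take $\Phi$ from
Proposition~\ref{prop:Fock} and put $\phi=\Phi\circ\Lambda$. The operator
$\ell_\xi\ell_\eta^*$ has degree $pq^{-1}$, and it equals
$\widehat{\theta_{\xi,\eta}}$ when $p=q$. Hence $\phi$
satisfies~\eqref{eq:monomials}. In particular it extends $\tau$, and being
positive and contractive, it is a gauge-invariant state.

It is enough to verify~\eqref{eq:KMS} for $\xi\in X_p$ and $b=S_\zeta S_\eta^*$,
with $\zeta\in X_q$ and $\eta\in X_r$. If $r\ne pq$, the degrees $pqr^{-1}$ of
$\Lambda(S_\xi b)$ and $qr^{-1}p$ of $\Lambda(bS_\xi)$ differ from $e$, so both
sides vanish. If $r=pq$, by linearity and continuity we may assume that
$\eta=\eta_1\eta_2$, with $\eta_1\in X_p$ and $\eta_2\in X_q$. Then
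$bS_\xi=S_\zeta S_{\eta'}^*$ for $\eta'=\langle\xi,\eta_1\rangle\eta_2\in X_q$,
and $\langle\eta',\zeta\rangle=\langle\eta,\xi\zeta\rangle$.
By~\eqref{eq:monomials},
$$
\phi(S_\xi b)=N(pq)^{-\beta}\tau(\langle\eta,\xi\zeta\rangle)
=N(p)^{-\beta}\phi(bS_\xi).
$$
Thus $\phi$ is a $\sigma$-KMS$_\beta$-state.
\end{proof}

\begin{remark}
The bounded net $(\Phi_J\circ\Lambda)_J$ is eventually constant on each monomial.
So on $\NT(X)$ there is no need to pass to a cluster point:
$\phi(x)=\lim_J\Phi_J(\Lambda(x))$ for all $x$.
\end{remark}

\bigskip

\section{Two complements}\label{sec:complements}

\subsection{Product systems that are not compactly aligned}

For any product system $X$ the operators $\ell_\xi$ generate a C$^*$-algebra
$\NTr(X)$, the reduced Toeplitz algebra. Conjugation by the unitaries
$\bigoplus_pN(p)^{it}$ defines a dynamics $\sigma$ on it. For $P=\Z^n_+$ the
following result is contained in~\cite[Theorem~3.1]{ALN}.

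\begin{proposition}
Let $X$ be any product system over $P$. Every tracial state $\tau$ on $A$
satisfying~\eqref{eq:ineq} extends to a $\sigma$-KMS$_\beta$-state on $\NTr(X)$
that vanishes on all elements of degree different from $e$.
\end{proposition}

\begin{proof}
We show that the restriction of the state $\Phi$ from
Proposition~\ref{prop:Fock} satisfies the analogue of~\eqref{eq:KMS}. As
in~\cite{KL}, for $T\in\LL(X_r,X_q)$ let $\widehat T$ act as
$T\otimes1\colon X_{rs}\to X_{qs}$ for all $s\in P$, and as zero on the other
summands. Both $\ell_\xi$ and $\ell_\xi^*$ are of this form. If
$T'\in\LL(X_{r'},X_{q'})$, then $\widehat T\,\widehat{T'}$ is zero when
$r\vee q'=\infty$. Otherwise it equals $\widehat{T''}$, where $T''$ is the
composition $(T\otimes1)(T'\otimes1)$ through $X_{r\vee q'}$. So every word in the
generators is of this form, and it suffices to consider $b=\widehat T$.

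Let $\xi\in X_p$. If $r\ne pq$, then $\ell_\xi b$ and $b\ell_\xi$ have degrees
different from $e$. If $r=pq$, they equal $\widehat{VT}$ and $\widehat{TV}$, where
$V\colon X_q\to X_{pq}$ is the restriction of $\ell_\xi$. By~\eqref{eq:Tr}, the
trace induced by $\tau$ on $\LL(X_q\oplus X_{pq})$ is finite and restricts to
$\Tr^q_\tau$ and $\Tr^{pq}_\tau$ on the two corners. Hence
$\Tr^{pq}_\tau(VT)=\Tr^q_\tau(TV)$, that is,
$\Phi(\ell_\xi b)=N(p)^{-\beta}\Phi(b\ell_\xi)$.
\end{proof}

\subsection{States of Gibbs type}

The next result is proved in~\cite[Sections~6 and~7]{ALN} by means of a Wold
decomposition and a lemma on finitely additive measures on $P$. We apply the
Borel--Cantelli estimate behind that lemma directly to the projections $f_p$, and
then reconstruct the state from the vacuum projection in the usual way,
cf.~\cite[Section~10]{LR}.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, let $\phi$ be any
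$\sigma$-KMS$_\beta$-state on $\NT(X)$ whose restriction $\tau$ to $A$ satisfies
$\sum_{p\in P}N(p)^{-\beta}\Tr^p_\tau(1)<\infty$. Then there is a bounded positive
trace $\rho$ on $A$ such that
$$
\phi(x)=\sum_{p\in P}N(p)^{-\beta}\Tr^p_\rho(\Lambda(x)_p)\ \ \text{for all}\ \
x\in\NT(X).
$$
In particular, $\phi$ is gauge-invariant and
$\tau=\sum_pN(p)^{-\beta}\Tr^p_\rho|_A$.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:necessity} and write
$\phi(b)=(bv,v)$ for all $b\in\NT(X)''$. By weak continuity~\eqref{eq:KMS} holds
for these $b$. By~\eqref{eq:diagonal} we have $\phi(f_p)=t_p(1)$.

The projections $g_p=f_p\prod_{q>p}(1-f_q)$ are mutually orthogonal, since
$f_pf_{p'}=f_{p\vee p'}$. For finite $J\subset P$ we have
$$
\prod_{q\notin J}(1-f_q)=\sum_{K\subset J}f_{q_K}\prod_{q\notin K}(1-f_q)
\le\sum_{p\in P}g_p,
$$
because the summands are orthogonal and the one indexed by $K$ is zero or
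dominated by $g_{q_K}$. The value of $\phi$ on the left side is at least
$1-\sum_{q\notin J}t_q(1)$, which tends to $1$. Therefore $\sum_pg_pv=v$ and
$\phi(x)=\sum_p\phi(xg_p)$.

Put $\rho(a)=\phi(ag_e)$. As $g_e$ commutes with $A$, this is a positive trace,
and $\rho\le\tau$. For $y\in\NT(X)$ the block $\Lambda(y)_e$ lies in $A$, and
$\phi(yg_e)=\rho(\Lambda(y)_e)$. Indeed, this is clear for $y\in A$. For a
monomial $y=S_\xi S_\eta^*$ with $\xi$ or $\eta$ outside $X_e$ both sides vanish,
by~\eqref{eq:KMS} and the equality $g_eS_\zeta=0$ for $\zeta\in X_q$, $q\ne e$.

For $\lambda\in X_p$ we have $S_\lambda f_rH\subset f_{pr}H$ and
$S_\lambda^*f_{pr}H\subset f_rH$. Hence $f_{pr}S_\lambda=S_\lambda f_r$ for all
$r\in P$, so $g_pS_\lambda=S_\lambda g_e$. Using $g_p=g_pf_p$ and the adjoint
of~\eqref{eq:KMS}, we get
\begin{align*}
\phi(xg_p)&=\lim_k\sum_{\lambda\in I_k}\phi(xS_\lambda g_eS_\lambda^*)
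=N(p)^{-\beta}\lim_k\sum_{\lambda\in I_k}\phi(S_\lambda^*xS_\lambda g_e)\\
&=N(p)^{-\beta}\lim_k\sum_{\lambda\in I_k}
\rho(\langle\lambda,\Lambda(x)_p\lambda\rangle)
=N(p)^{-\beta}\Tr^p_\rho(\Lambda(x)_p).
\end{align*}
Summing over $p$ completes the proof.
\end{proof}

\bigskip

\end{document}
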